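\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[The endomorphism in Exel's crossed product]{The role of the endomorphism\\ in Exel's crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exel's crossed product, transfer operator, completely positive map, Cuntz-Pimsner algebra, graph $C^*$-algebra}
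\subjclass[2020]{46L05, 46L55}

\begin{document}

\begin{abstract}
Let $\LL$ be a transfer operator for an endomorphism $\alpha$ of an arbitrary $C^*$-algebra $A$. We prove that Exel's crossed product $A\rtimes_{\alpha,\LL}\N$ is determined by $\LL$ and the kernel of the canonical map $A\to A\rtimes_{\alpha,\LL}\N$. In particular, it equals the crossed product of $A$ by the completely positive map $\LL$ if and only if $A$ embeds into it. This answers a question of Kakariadis and Peters, in the form given to it by Kwa\'sniewski. We also show that the embedding hypothesis cannot be removed by dividing out the kernel.

As an application we characterize the graphs whose Perron-Frobenius operators are transfer operators, which disproves a conjecture of Kwa\'sniewski, and we list all the resulting crossed products. Every unital graph $C^*$-algebra turns out to be, gauge-equivariantly, Exel's crossed product of an AF algebra. On the other hand, there is a simple purely infinite graph $C^*$-algebra that is not gauge-equivariantly isomorphic to any Exel's crossed product.
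\end{abstract}

\maketitle

\section{Introduction}

Exel's crossed product $A\rtimes_{\alpha,\LL}\N$ \cite{exel} is built from two maps on a $C^*$-algebra $A$: an endomorphism $\alpha$ and a transfer operator $\LL$. Brownlowe and Raeburn \cite{br} identified it as a relative Cuntz-Pimsner algebra and observed that $A$ need not embed into it. The construction was carried over to non-unital algebras in \cite{brv}, \cite{larsen}. Exel and Royer \cite{er} proposed a variant $\OO(A,\alpha,\LL)$, which is the Cuntz-Pimsner algebra in the sense of Katsura \cite{katsura} and always contains $A$.

Kwa\'sniewski \cite{kwa} placed both algebras in a theory of crossed products $C^*(A,\varrho;J)$ by a completely positive map $\varrho$, relative to an ideal $J$. He proved that
\begin{equation}\label{eq:kwa}
\OO(A,\alpha,\LL)=C^*(A,\LL),\qquad A\rtimes_{\alpha,\LL}\N=C^*(A,\LL;I_\alpha),
\end{equation}
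where $C^*(A,\LL)$ is the unrelative crossed product and $I_\alpha:=\overline{A\alpha(A)A}$. So the first algebra does not involve $\alpha$, and the central question of \cite{kwa} is how much the second one does. The two were shown to agree for systems coming from classical dynamics \cite[Corollary 4.2]{brv}, for systems with hereditary $\alpha(A)$ \cite[Theorem 3.14]{kp}, \cite[Theorem 4.22]{kwa}, and under certain faithfulness assumptions on $\LL$ \cite[Propositions 4.9 and 4.18]{kwa}. Kakariadis and Peters \cite[Remark 3.19]{kp} asked whether they always agree. Since an embedding of $A$ is clearly necessary, the problem was restated in \cite[Remark 4.10]{kwa}:
\begin{center}
If $A$ embeds into $A\rtimes_{\alpha,\LL}\N$, must $A\rtimes_{\alpha,\LL}\N$ be equal to $C^*(A,\LL)$?
\end{center}
As far as we know, this has remained open. The later work \cite{bkl} builds Katsura's covariance condition into the definition of the crossed product.

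We show that the answer is yes, and we describe the dependence on $\alpha$ for all Exel systems, whether or not $A$ embeds. Let $N_\LL$ be the largest ideal in $\ker\LL$, and let $R_\alpha$ be the kernel of the map $A\to A\rtimes_{\alpha,\LL}\N$. Our main result (Theorem \ref{thm:main}) has three parts:
\begin{itemize}
\item[(1)] $A\rtimes_{\alpha,\LL}\N$ is always a quotient of $C^*(A,\LL)$. The two are equal if and only if $R_\alpha=\{0\}$, and if and only if $N_\LL\alpha(A)=\{0\}$.
\item[(2)] $A\rtimes_{\alpha,\LL}\N=C^*(A,\LL;\{a\in A: aN_\LL\subseteq R_\alpha\})$.
\item[(3)] Two endomorphisms $\alpha$, $\beta$ with the same transfer operator $\LL$ have the same crossed product if and only if $R_\alpha=R_\beta$.
\end{itemize}
The proof is short. It rests on a relation between $I_\alpha$ and the ideal of elements that act compactly on the $C^*$-correspondence of $\LL$ (Lemma \ref{lem:key}). This relation spares us from computing the latter ideal.

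In view of (1), one would like $A\rtimes_{\alpha,\LL}\N$ to be, without any hypothesis, the unrelative crossed product of $A/R_\alpha$ by the map induced by $\LL$. This holds when $\alpha(A)$ acts compactly (Proposition \ref{prop:finite}), but it is false in general. In fact, for unital transfer operators every algebra $C^*(A,\LL;J)$ containing $A$, including the Toeplitz algebra, is Exel's crossed product of a system whose quotient by the kernel is $(A,\alpha,\LL)$ (Theorem \ref{thm:realization}).

Our applications concern graph algebras. Extending \cite{exel}, \cite{brv}, \cite{brownlowe}, it was shown in \cite[Theorem 5.6]{kwa} that the algebra $C^*(E)$ of any countable graph is the crossed product of its diagonal $\D_E$ by a Perron-Frobenius operator $\LL_\lambda$, and that it is Exel's crossed product of $\D_E$ when $E$ has no infinite emitters. Two problems were left in \cite[Remark 5.7]{kwa}. One is the conjecture that $\LL_\lambda$ is a transfer operator only in the absence of infinite emitters. The other is to decide for which graphs the Exel system can be chosen regular. We disprove the conjecture and give the correct criterion (Theorem \ref{thm:diagonal}), and we solve the second problem (Proposition \ref{prop:normalized}). We then allow other coefficient algebras. All unital graph algebras, and many more, become Exel's crossed products (Theorem \ref{thm:models}). Yet there is a graph for which no choice of $A$, $\alpha$ and $\LL$ reproduces $C^*(E)$ with its gauge action (Theorem \ref{thm:nomodel}). Thus the completely positive maps of \cite{kwa} are indispensable even for simple graph algebras.

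The paper is arranged as follows. Section \ref{sec:prelim} collects the results of \cite{kwa} that we need. Section \ref{sec:main} contains the main theorem. In Section \ref{sec:kernel} we study systems with a non-zero kernel, and Section \ref{sec:graphs} is devoted to graphs.

\subsection{Conventions and notation}
Ideals are closed and two-sided, and homomorphisms preserve the involution. The annihilator of an ideal $N$ in $A$ is $N^\bot$. For another ideal $R$ we put
$$
(R:N):=\{a\in A: aN\subseteq R\}.
$$
This is an ideal, and $(\{0\}:N)=N^\bot$. A bar over a product of sets denotes the closed linear span. Statements in \cite{kwa} are numbered as in its final arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Crossed products by completely positive maps}
For a $C^*$-correspondence $X$ over $A$, with left action $\phi$, we write
$$
J(X):=\phi^{-1}(\K(X)),\qquad J_X:=J(X)\cap(\ker\phi)^\bot .
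$$
The latter is Katsura's ideal. Note that $\ker\phi\subseteq J(X)$.

Let $\varrho:A\to A$ be completely positive, and let $N_\varrho$ be the largest ideal in $\ker\varrho$. The $C^*$-correspondence $X_\varrho$ is the Hausdorff completion of the $A$-bimodule $A\odot A$ for the inner product $\langle a\otimes b,c\otimes d\rangle=b^*\varrho(a^*c)d$. Its left action has kernel $N_\varrho$.

A \emph{representation} of $(A,\varrho)$ is a pair $(\pi,S)$, where $\pi:A\to B(H)$ is a non-degenerate representation, $S\in B(H)$, and $S^*\pi(a)S=\pi(\varrho(a))$ for $a\in A$. It is \emph{faithful} if $\pi$ is. We write $C^*(\pi,S)$ for the $C^*$-algebra generated by $\pi(A)\cup\pi(A)S$, and
$$
J_{(\pi,S)}:=\{a\in A:\pi(a)\in\overline{\pi(A)S\pi(A)S^*\pi(A)}\}.
$$
This is an ideal containing $\ker\pi$. Given an ideal $J$, the representation is \emph{$J$-covariant} if $J\cap J(X_\varrho)\subseteq J_{(\pi,S)}$. It is \emph{covariant} if $J_{X_\varrho}\subseteq J_{(\pi,S)}$.

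By \cite[Proposition 3.17]{kwa}, the relative crossed product $C^*(A,\varrho;J)$ is the $C^*$-algebra $C^*(j_A,s)$ of the universal $J$-covariant representation $(j_A,s)$. We take this as the definition, and put $C^*(A,\varrho):=C^*(A,\varrho;N_\varrho^\bot)$. A homomorphism between two such algebras is \emph{canonical} if it matches their generators $j_A(a)$ and $j_A(a)s$. We write an equality when there is a canonical isomorphism.

A \emph{gauge action} on $C^*(\pi,S)$ is a continuous action of $\T$ under which $z\in\T$ fixes $\pi(a)$ and multiplies $\pi(a)S$ by $z$. By universality, $C^*(A,\varrho;J)$ has one.

\begin{prop}[{\cite[Lemma 3.12, Theorem 3.13, Proposition 3.18]{kwa}}]\label{prop:known}
Let $\varrho:A\to A$ be completely positive.
\begin{itemize}
\item[i)] The map $j_A:A\to C^*(A,\varrho;J)$ is injective if and only if $J\cap J(X_\varrho)\subseteq N_\varrho^\bot$.
\item[ii)] If $(\pi,S)$ is faithful, then $J_{(\pi,S)}\subseteq J_{X_\varrho}$.
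\item[iii)] If $(\pi,S)$ is faithful and covariant and $C^*(\pi,S)$ has a gauge action, then the natural epimorphism $C^*(A,\varrho)\to C^*(\pi,S)$ is an isomorphism.
\end{itemize}
\end{prop}

Item iii) is a form of Katsura's gauge-invariant uniqueness theorem \cite[Theorem 6.4]{katsura}. We also record a standard observation.

\begin{lem}\label{lem:kill}
If $a\in J_{(\pi,S)}$ and $\pi(\varrho(b^*a^*ab))=0$ for all $b\in A$, then $\pi(a)=0$. In particular, $J_{(\pi,S)}\cap N_\varrho\subseteq\ker\pi$.
\end{lem}
\begin{proof}
The second assumption says that $\pi(a)\pi(b)S=0$ for all $b$. So $\pi(a)$ annihilates $\overline{\pi(A)S\pi(A)S^*\pi(A)}$, and this space contains $\pi(a)^*$.
\end{proof}

\subsection{Exel systems}
An \emph{Exel system} $(A,\alpha,\LL)$ consists of an endomorphism $\alpha$ of $A$ and a \emph{transfer operator}, that is, a positive linear map $\LL:A\to A$ with $\LL(a\alpha(b))=\LL(a)b$ for $a,b\in A$. No unitality or extendibility is assumed. The system is \emph{regular} if $\alpha\circ\LL\circ\alpha=\alpha$, cf. \cite[Proposition 4.13]{kwa}.

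We use the following facts from \cite[Lemma 4.1, Propositions 4.2 and 4.3, Theorem 4.7, Remark 3.11]{kwa}. The map $\LL$ is completely positive, and every representation $(\pi,S)$ of $(A,\LL)$ satisfies
\begin{equation}\label{eq:commute}
S\pi(a)=\pi(\alpha(a))S,\qquad a\in A.
\end{equation}
The identities \eqref{eq:kwa} hold, so $A\rtimes_{\alpha,\LL}\N$ is universal for $I_\alpha$-covariant representations of $(A,\LL)$. Finally, $s$ is a multiplier of $A\rtimes_{\alpha,\LL}\N$.

\section{Dependence on the endomorphism}\label{sec:main}

Throughout this section $(A,\alpha,\LL)$ is an arbitrary Exel system, and $R_\alpha$ is the kernel of $j_A:A\to A\rtimes_{\alpha,\LL}\N$.

\subsection{Ideals that act non-degenerately}

\begin{lem}\label{lem:key}
Let $X$ be a $C^*$-correspondence over $A$, and let $I$ be an ideal in $A$ with $\overline{\phi(I)X}=X$. Then
$$
J(X)=\big(I\cap J(X)\big)+\ker\phi\qquad\text{and}\qquad J_X\subseteq I.
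$$
\end{lem}
\begin{proof}
Let $\{e_i\}$ be an approximate unit in $I$. Then $\phi(e_i)x\to x$ for all $x\in X$. Since $\phi(e_i)\Theta_{x,y}=\Theta_{\phi(e_i)x,y}$, it follows that $\phi(e_i)T\to T$ in norm for all $T\in\K(X)$.

Let $a\in J(X)$. Then $\phi(e_ia)\to\phi(a)$, and $e_ia\in I\cap J(X)$. The image of the $C^*$-algebra $I\cap J(X)$ under $\phi$ is closed. Hence $a=k+n$ with $k\in I\cap J(X)$ and $n\in\ker\phi$. This gives the first formula. If in addition $a\in(\ker\phi)^\bot$, then $a^*a=a^*k\in I$, and so $a\in I$.
\end{proof}

\begin{cor}\label{cor:key}
We have $J(X_\LL)=\big(I_\alpha\cap J(X_\LL)\big)+N_\LL$ and $J_{X_\LL}\subseteq I_\alpha$.
\end{cor}
\begin{proof}
For $a,b,c\in A$ we have
\begin{equation}\label{eq:balanced}
a\otimes bc=a\alpha(b)\otimes c\quad\text{in }X_\LL,
\end{equation}
because the inner product of $x\otimes y$ with either side is $y^*\LL(x^*a)bc$. So the tensors $d\otimes c$ with $d\in I_\alpha$ span a dense subspace of $X_\LL$. Thus $\overline{\phi(I_\alpha)X_\LL}=X_\LL$, and Lemma \ref{lem:key} applies.
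\end{proof}

\subsection{The main theorem}
By Lemma \ref{lem:kill}, every $a\in J_{(\pi,S)}$ satisfies $\pi(aN_\LL)=\{0\}$. We single out the representations for which the converse holds on $J(X_\LL)$.

\begin{dfn}
A representation $(\pi,S)$ of $(A,\LL)$ is \emph{maximally covariant} if every $a\in J(X_\LL)$ with $\pi(aN_\LL)=\{0\}$ belongs to $J_{(\pi,S)}$. In other words, it is $(\ker\pi:N_\LL)$-covariant.
\end{dfn}

This notion does not involve $\alpha$. The next proposition says that $\alpha$ enters Exel's crossed product only through the relation $N_\LL\alpha(A)=0$.

\begin{prop}\label{prop:universal}
A representation $(\pi,S)$ of $(A,\LL)$ is $I_\alpha$-covariant if and only if it is maximally covariant and $\pi(N_\LL\alpha(A))=\{0\}$.
\end{prop}
\begin{proof}
Put $N:=N_\LL$ and $K:=I_\alpha\cap J(X_\LL)$. Suppose that $K\subseteq J_{(\pi,S)}$. Since $N\subseteq J(X_\LL)$, we have $N\cap I_\alpha\subseteq N\cap J_{(\pi,S)}$. By Lemma \ref{lem:kill}, $\pi$ vanishes on $N\cap I_\alpha$, which contains both $N\alpha(A)$ and $KN$. Now let $a\in J(X_\LL)$ satisfy $\pi(aN)=\{0\}$. By Corollary \ref{cor:key}, $a=k+n$ with $k\in K$ and $n\in N$. Then
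$$
\pi(nn^*)=\pi(an^*)-\pi(kn^*)=0.
$$
So $\pi(a)=\pi(k)$, and therefore $a\in J_{(\pi,S)}$.

Conversely, suppose that $\pi(N\alpha(A))=\{0\}$. Then $\pi(NI_\alpha)=\{0\}$, and taking adjoints gives $\pi(KN)=\{0\}$. If $(\pi,S)$ is maximally covariant, this forces $K\subseteq J_{(\pi,S)}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $(A,\alpha,\LL)$ be any Exel system.
\begin{itemize}
\item[i)] There is a canonical epimorphism $C^*(A,\LL)\to A\rtimes_{\alpha,\LL}\N$, and
$$
A\rtimes_{\alpha,\LL}\N=C^*(A,\LL)\iff R_\alpha=\{0\}\iff N_\LL\alpha(A)=\{0\}.
$$
\item[ii)] $A\rtimes_{\alpha,\LL}\N=C^*\big(A,\LL;(R_\alpha:N_\LL)\big)$.
\item[iii)] Let $\LL$ be a transfer operator also for an endomorphism $\beta$. There is a canonical epimorphism $A\rtimes_{\alpha,\LL}\N\to A\rtimes_{\beta,\LL}\N$ if and only if $R_\alpha\subseteq R_\beta$, and if and only if $N_\LL\alpha(A)\subseteq R_\beta$. In particular,
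$$
A\rtimes_{\alpha,\LL}\N=A\rtimes_{\beta,\LL}\N\iff R_\alpha=R_\beta.
$$
\end{itemize}
\end{thm}
\begin{proof}
Let $(j_A,s)$ generate $A\rtimes_{\alpha,\LL}\N$. By Proposition \ref{prop:universal} it is $(R_\alpha:N_\LL)$-covariant, and
\begin{equation}\label{eq:inker}
N_\LL\alpha(A)\subseteq R_\alpha .
\end{equation}

ii). By \eqref{eq:inker} we have $I_\alpha\subseteq(R_\alpha:N_\LL)$. So every $(R_\alpha:N_\LL)$-covariant representation is $I_\alpha$-covariant. Hence $(j_A,s)$ is universal among $(R_\alpha:N_\LL)$-covariant representations.

i). The epimorphism exists because $J_{X_\LL}\subseteq I_\alpha$, by Corollary \ref{cor:key}. If it is injective, then $R_\alpha=\{0\}$ by Proposition \ref{prop:known}i). If $R_\alpha=\{0\}$, then $N_\LL\alpha(A)=\{0\}$ by \eqref{eq:inker}. If $N_\LL\alpha(A)=\{0\}$, then $I_\alpha\subseteq N_\LL^\bot$. Together with Corollary \ref{cor:key} this gives $I_\alpha\cap J(X_\LL)=J_{X_\LL}$, so the two crossed products are equal.

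iii). A canonical epimorphism gives $R_\alpha\subseteq R_\beta$, and then $N_\LL\alpha(A)\subseteq R_\beta$ by \eqref{eq:inker}. Assume the last inclusion. The representation generating $A\rtimes_{\beta,\LL}\N$ is maximally covariant, by Proposition \ref{prop:universal} applied to $\beta$, and it annihilates $N_\LL\alpha(A)$. By the same proposition applied to $\alpha$, it is $I_\alpha$-covariant. This yields the epimorphism.
\end{proof}

We obtain a uniqueness theorem whose hypotheses do not mention compact operators.

\begin{cor}\label{cor:giut}
Let $(\pi,S)$ be a faithful representation of $(A,\LL)$ such that $\alpha(A)\subseteq J_{(\pi,S)}$ and $C^*(\pi,S)$ has a gauge action. Then
$$
C^*(\pi,S)\cong A\rtimes_{\alpha,\LL}\N=C^*(A,\LL),
$$
and the isomorphism intertwines the gauge actions.
\end{cor}
\begin{proof}
We have $J_{X_\LL}\subseteq I_\alpha\subseteq J_{(\pi,S)}$. So $(\pi,S)$ is both covariant and $I_\alpha$-covariant. As it is faithful, $R_\alpha=\{0\}$. Apply Theorem \ref{thm:main}i) and Proposition \ref{prop:known}iii).
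\end{proof}

Even when $A$ embeds, $\LL$ need not determine $\alpha$ or $I_\alpha$.

\begin{ex}
Let $\xi$ be a unit vector in an infinite-dimensional Hilbert space $H$, and let $A=B(H)\oplus\C$. Put $\LL(a,z):=(0,\langle a\xi,\xi\rangle)$. For every projection $p$ with $p\xi=\xi$, this is a transfer operator for $\alpha_p(a,z):=(zp,0)$. The ideal $I_{\alpha_p}$ is $\K(H)\oplus0$ if $p$ has finite rank, and $B(H)\oplus0$ if $p=1$. Since $N_\LL=0\oplus\C$, all the crossed products $A\rtimes_{\alpha_p,\LL}\N$ are equal to $C^*(A,\LL)$.
\end{ex}

\section{Exel systems with a non-zero kernel}\label{sec:kernel}

Since $j_A(\LL(a))=s^*j_A(a)s$, we have $\LL(R_\alpha)\subseteq R_\alpha$. So $\LL$ induces a completely positive map $\dot\LL$ on $A/R_\alpha$, and this quotient embeds into $A\rtimes_{\alpha,\LL}\N$. For a general procedure that computes such kernels, see \cite{kl}. In this section we ask whether Theorem \ref{thm:main}i) holds with no hypothesis once $A$ is replaced by $A/R_\alpha$.

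\subsection{The case when $\alpha(A)$ acts compactly}

\begin{prop}\label{prop:finite}
If $\alpha(A)\subseteq J(X_\LL)$, then $A\rtimes_{\alpha,\LL}\N\cong C^*(A/R_\alpha,\dot\LL)$.
\end{prop}
\begin{proof}
Let $q:A\to A/R_\alpha$ be the quotient map, and write $j_A=\pi\circ q$. Then $(\pi,s)$ is a faithful representation of $(A/R_\alpha,\dot\LL)$ that generates $A\rtimes_{\alpha,\LL}\N$. Since $I_\alpha\subseteq J(X_\LL)$, we have $q(I_\alpha)\subseteq J_{(\pi,s)}$. As in \eqref{eq:balanced}, we have $q(a)\otimes q(bc)=q(a\alpha(b))\otimes q(c)$ in $X_{\dot\LL}$. So Lemma \ref{lem:key} applies to the ideal $q(I_\alpha)$ and gives $J_{X_{\dot\LL}}\subseteq q(I_\alpha)$. Thus $(\pi,s)$ is covariant, and Proposition \ref{prop:known}iii) finishes the proof.
\end{proof}

\subsection{Every relative ideal occurs}
Without the compactness assumption, the quotient system puts no constraint on the relative ideal, at least for unital transfer operators.

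\begin{thm}\label{thm:realization}
Let $(A,\alpha,\LL)$ be an Exel system with $A$ unital and $\LL(1)=1$, and let $J\subseteq N_\LL^\bot$ be an ideal. There are an Exel system $(A',\alpha',\LL')$, with $A'$ unital and $\LL'(1)=1$, and an epimorphism $q:A'\to A$ such that
$$
q\circ\alpha'=\alpha\circ q,\qquad q\circ\LL'=\LL\circ q,\qquad \ker q=R_{\alpha'},
$$
and $j_{A'}(x)\mapsto j_A(q(x))$, $s\mapsto s$ defines an isomorphism $A'\rtimes_{\alpha',\LL'}\N\cong C^*(A,\LL;J)$.
\end{thm}
\begin{proof}
Put $B:=C^*(A,\LL;J)$. By Proposition \ref{prop:known}i) we may treat $A$ as a unital subalgebra of $B$. Then $s\in B$ is an isometry. Replacing $J$ by $J_{(j_A,s)}$ does not change $B$. So, by Proposition \ref{prop:known}ii) and Corollary \ref{cor:key}, we may assume that
\begin{equation}\label{eq:J}
J=A\cap\overline{AsAs^*A}\subseteq J_{X_\LL}\subseteq I_\alpha .
\end{equation}
By \eqref{eq:commute} and its adjoint, $\alpha(a)ss^*=sas^*=ss^*\alpha(a)$ for $a\in A$.

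\emph{The system.} Let $c(B)$ be the algebra of convergent sequences $x=(x_n)_{n\geq0}$ in $B$. Put
$$
A':=\{x\in c(B):\lim x_n\in A\},\qquad q(x):=\lim x_n,\qquad Z:=\ker q .
$$
For $x\in A'$ and $n\geq 0$ define $\LL'(x)_n:=s^*x_{n+1}s$ and
$$
\alpha'(x)_0:=q(x),\qquad \alpha'(x)_{n+1}:=sx_ns^*+\alpha(q(x))(1-ss^*).
$$
These sequences converge to $\LL(q(x))$ and $\alpha(q(x))$, respectively. The map $\LL'$ is unital and positive. The map $\alpha'$ is an endomorphism, because $ss^*$ commutes with $\alpha(A)$. Since $\alpha'(x)_{n+1}s=sx_n$, we get $\LL'(y\alpha'(x))=\LL'(y)x$. So $(A',\alpha',\LL')$ is an Exel system.

We have $\alpha'(1)_0=1$ and $s^*\alpha'(1)_{n+1}s=1$. Hence $I_{\alpha'}$ contains all finitely supported sequences, and so it contains $Z$. It follows that $I_{\alpha'}=q^{-1}(I_\alpha)$.

\emph{The compact operators.} The map $x\otimes y\mapsto(x_{n+1}sy_n)_{n\geq0}$ preserves inner products, if we put $\langle\xi,\eta\rangle:=\xi^*\eta$ for $\xi,\eta\in c(B)$. Its range contains all finitely supported sequences, because $b=(bs^*)s$ for $b\in B$. It also contains the constant sequences with values in $AsA$. So it identifies $X_{\LL'}$ with
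$$
Y:=\{\xi\in c(B):\lim\xi_n\in\overline{AsA}\}.
$$
Under this identification $\phi(x)$ is left multiplication by $(x_{n+1})_{n\geq0}$, and $\K(Y)$ consists of left multiplications by the elements of
$$
\overline{YY^*}=\{k\in c(B):\lim k_n\in\overline{AsAs^*A}\}.
$$
As $Z\subseteq Y$, an element of $c(B)$ is determined by its action on $Y$. So \eqref{eq:J} gives $J(X_{\LL'})=q^{-1}(J)$, and hence $I_{\alpha'}\cap J(X_{\LL'})=q^{-1}(J)$.

\emph{The crossed product.} Let $(\pi',S)$ be an $I_{\alpha'}$-covariant representation of $(A',\LL')$, so that $q^{-1}(J)\subseteq J_{(\pi',S)}$. Let $Z_n\subseteq Z$ be the ideal of sequences supported in $\{0,\dots,n-1\}$, with $Z_0=\{0\}$. Then $\LL'(Z_{n+1})\subseteq Z_n$. By Lemma \ref{lem:kill} and induction, $\pi'$ vanishes on every $Z_n$, and hence on $Z$. So $\pi'=\pi\circ q$, where $(\pi,S)$ is a $J$-covariant representation of $(A,\LL)$. Conversely, if $(\pi,S)$ is $J$-covariant, then $(\pi\circ q,S)$ is $I_{\alpha'}$-covariant. This gives the isomorphism. Since $A$ embeds into $B$, we have $R_{\alpha'}=Z$.
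\end{proof}

\begin{ex}
Take $A=\C$, $\alpha=\LL=\mathrm{id}$ and $J=\{0\}$. We get a regular Exel system whose crossed product is the classical Toeplitz algebra, while $A'/R_{\alpha'}=\C$ and $C^*(\C,\mathrm{id})=C(\T)$. So the conclusion of Proposition \ref{prop:finite} fails in general. The same example shows that a gauge-equivariant homomorphism on Exel's crossed product may be injective on the image of the coefficient algebra without being injective.
\end{ex}

\section{Graph $C^*$-algebras as Exel's crossed products}\label{sec:graphs}

Let $E=(E^0,E^1,r,s)$ be a countable graph. We follow the conventions of \cite{kwa}. Thus $s_e^*s_e=p_{s(e)}$, and paths $\mu=\mu_1\mu_2\dots$ satisfy $s(\mu_i)=r(\mu_{i+1})$. We write $vE^1w:=r^{-1}(v)\cap s^{-1}(w)$. A \emph{source} is a vertex that receives no edges, and a \emph{sink} is one that emits none. Sources and infinite receivers are called \emph{singular}. The fixed point algebra of the gauge action on $C^*(E)$ is $\FF_E=\clsp\{s_\mu s_\nu^*:|\mu|=|\nu|\}$.

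For a singular vertex $x$, let $H^x_k$ be the Hilbert space with an orthonormal basis $\{\delta_\mu\}$ indexed by the paths of length $k$ with source $x$. The \emph{path representation} of $C^*(E)$ on $H^x=\bigoplus_{k\geq 0}H^x_k$ is given by $s_e\delta_\mu=\delta_{e\mu}$ if $s(e)=r(\mu)$, and $s_e\delta_\mu=0$ otherwise. The projection $p_v$ acts as the projection onto $\clsp\{\delta_\mu:r(\mu)=v\}$.

\subsection{Endomorphisms of the diagonal}
The boundary path space $\partial E$ consists of the infinite paths and the finite paths with a singular source. For a finite path $\mu$, the set $D_\mu$ of boundary paths that begin with $\mu$ is non-empty, compact and open. We identify $\D_E=\clsp\{s_\mu s_\mu^*\}$ with $C_0(\partial E)$, so that $s_\mu s_\mu^*=\chi_{D_\mu}$, see \cite{webster}.

The space $\partial E$ is the disjoint union of the sets $D_v$, $v\in E^0$. The shift $\sigma(e\mu):=\mu$ is defined and continuous on the open set $\Delta:=\bigcup_{e\in E^1}D_e$, and it maps $D_e$ onto $D_{s(e)}$. The complement of $\Delta$ is the set of singular vertices. Sources are isolated points. An infinite receiver $v$ has a neighbourhood basis formed by the sets $D_v\setminus\bigcup_{e\in F}D_e$, with $F\subseteq r^{-1}(v)$ finite. In particular, it lies in the closure of $\Delta$.

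Given numbers $\lambda_e>0$, $e\in E^1$, put $\lambda(v,w):=\sum_{e\in vE^1w}\lambda_e$. We call $\lambda$ \emph{admissible} if
$$
\sup_{w\in E^0}\sum_{e\in s^{-1}(w)}\lambda_e<\infty\qquad\text{and}\qquad \lambda(v,\cdot)\in c_0(E^0)\ \text{ for all }v\in E^0 .
$$
By \cite[Proposition 5.4 and Theorem 5.6]{kwa}, these are exactly the weights for which
$$
\LL_\lambda(a)(\mu):=\sum_{e\in s^{-1}(r(\mu))}\lambda_e\,a(e\mu)
$$
defines a bounded operator on $\D_E$. For them there is an isomorphism $C^*(\D_E,\LL_\lambda)\cong C^*(E)$ that is the identity on $\D_E$. We call $\lambda$ \emph{normalized} if $\sum_{e\in s^{-1}(w)}\lambda_e=1$ for all $w\in s(E^1)$.

We will use three conditions on $E$:
\begin{itemize}
\item[(G1)] The set $r(s^{-1}(w))$ is finite for every $w\in E^0$.
\item[(G2)] If $vE^1w$ is infinite, then $D_w$ is a single point and $r^{-1}(v)\setminus vE^1w$ is finite.
\item[(G3)] For every finite $F\subseteq E^0$, only finitely many $w\in s(E^1)$ satisfy $r(s^{-1}(w))\subseteq F$.
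\end{itemize}

\begin{thm}\label{thm:diagonal}
Let $\lambda$ be admissible. Then $\LL_\lambda$ is a transfer operator for some endomorphism of $\D_E$ if and only if \emph{(G1)} and \emph{(G2)} hold. Assume that they hold. For each such endomorphism $\alpha$, let $V_\alpha$ be the set of sources $v$ with $p_v\alpha(\D_E)\neq\{0\}$.
\begin{itemize}
\item[i)] $\D_E\rtimes_{\alpha,\LL_\lambda}\N$ is the quotient of $C^*(E)$ by the ideal generated by $\{p_v:v\in V_\alpha\}$.
\item[ii)] Every set of sources is of the form $V_\alpha$, and distinct sets give distinct ideals.
\item[iii)] Exactly one $\alpha$ has $V_\alpha=\emptyset$. For this $\alpha$, the system $(\D_E,\alpha,\LL_\lambda)$ is regular if and only if $\lambda$ is normalized.
\end{itemize}
\end{thm}
\begin{proof}
Endomorphisms of $\D_E$ are the maps $\alpha(a)=a\circ\varphi$, where $\varphi$ is a continuous self-map of the one-point compactification $\partial E\cup\{\infty\}$ that fixes $\infty$. The identity $\LL_\lambda(\chi_{D_e}\alpha(b))=\LL_\lambda(\chi_{D_e})b$ says that $b(\varphi(e\mu))=b(\mu)$ for all $\mu\in D_{s(e)}$. It follows that $\LL_\lambda$ is a transfer operator for $\alpha$ if and only if $\varphi|_\Delta=\sigma$.

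Suppose that such a $\varphi$ exists. The compact set $\varphi^{-1}(D_w)$ contains $D_e$ for all $e\in s^{-1}(w)$, and it meets only finitely many of the sets $D_v$. This gives (G1). Let $vE^1w$ be infinite. For each $\mu\in D_w$, the paths $e\mu$ converge to $v$ as $e$ runs through $vE^1w$, and so $\varphi(v)=\mu$. Hence $D_w$ is a single point. Moreover, $\varphi^{-1}(D_w)$ is a neighbourhood of $v$, so $s(e)=w$ for all but finitely many $e\in r^{-1}(v)$. This gives (G2).

Conversely, assume (G1) and (G2), and let $V$ be a set of sources. We extend $\sigma$ to a map $\varphi$ with $\varphi(\infty)=\infty$ as follows.
\begin{itemize}
\item For a source $v$, put $\varphi(v):=v$ if $v\in V$, and $\varphi(v):=\infty$ otherwise.
\item If $vE^1w$ is infinite for some $w$, let $\varphi(v)$ be the point of $D_w$. By (G2), $w$ is unique and $\varphi$ is constant near $v$.
\item For any other infinite receiver $v$, put $\varphi(v):=\infty$. For each $w$, the set $D_v\cap\varphi^{-1}(D_w)$ is the union of the finitely many $D_e$ with $e\in vE^1w$. So $\varphi$ is continuous at $v$.
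\end{itemize}
Finally, $\varphi^{-1}(D_w)$ is contained in the union of $D_w$ and the sets $D_v$ with $v\in r(s^{-1}(w))$. This union is compact by (G1), so $\varphi$ is continuous at $\infty$. The resulting endomorphism has $V_\alpha=V$.

i). Put $N:=N_{\LL_\lambda}$. It consists of the functions that vanish on $\Delta$, so $N=\clsp\{p_v:v\text{ is a source}\}$ and $\D_E=N\oplus N^\bot$. Let $a\in J(X_{\LL_\lambda})$, and write $a=n+a'$ accordingly. Then $a'\in J_{X_{\LL_\lambda}}$, and $\pi(aN)=\{0\}$ implies $\pi(a)=\pi(a')$. So a representation is maximally covariant if and only if it is covariant. Since $\overline{N\alpha(\D_E)}=\clsp\{p_v:v\in V_\alpha\}$, the claim follows from Proposition \ref{prop:universal}.

ii). The first claim was proved above. For the second, note that for a source $v$ the path representation on $H^v$ does not annihilate $p_v$, but it annihilates $p_{v'}$ for every other source $v'$.

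iii). The map $\varphi$ is determined by $\sigma$ on the closure of $\Delta$, which contains every point of $\partial E$ except the sources. The condition $V_\alpha=\emptyset$ says that $\varphi$ sends all sources to $\infty$. This proves uniqueness. We have $\LL_\lambda(\alpha(a))=ha$, where $h(\mu)=\sum_{e\in s^{-1}(r(\mu))}\lambda_e$. So the system is regular if and only if $h=1$ on $\varphi(\partial E)\cap\partial E$, and this set is $\bigcup_{w\in s(E^1)}D_w$.
\end{proof}

\begin{rem}
It was conjectured in \cite[Remark 5.7 ii)]{kwa} that $\LL_\lambda$ is a transfer operator if and only if $E$ has no infinite emitters. Consider the graph with two vertices $v,w$, infinitely many edges from $w$ to $v$, and no other edges. It satisfies (G1) and (G2), so it is a counterexample. The conjecture does hold when $\partial E$ has no isolated points: then (G1) and (G2) together say that there are no infinite emitters, and $\alpha$ is unique because there are no sources. Continuous extensions of the shift on the spectra of Exel-Laca diagonals have been studied, also by means of endomorphisms, in \cite{bdr}.
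\end{rem}

Together with Theorem \ref{thm:diagonal}iii), the next proposition settles the regularity problem from \cite[Remark 5.7 i)]{kwa}.

\begin{prop}\label{prop:normalized}
The following conditions are equivalent:
\begin{itemize}
\item[i)] there are normalized admissible weights on $E$,
\item[ii)] $E$ satisfies \emph{(G3)},
\item[iii)] one can choose edges $e_w\in s^{-1}(w)$, $w\in s(E^1)$, so that the map $w\mapsto r(e_w)$ is finite-to-one.
\end{itemize}
\end{prop}
\begin{proof}
Enumerate $E^0=\{v_1,v_2,\dots\}$.

i)$\Rightarrow$ii). If $\emptyset\neq r(s^{-1}(w))\subseteq F$, then $\sum_{v\in F}\lambda(v,w)=1$. For finite $F$, this sum is a $c_0$-function of $w$.

ii)$\Rightarrow$iii). Let $w=v_n\in s(E^1)$. If $r(s^{-1}(w))$ is finite, choose $e_w$ so that $r(e_w)$ has the largest index in this set. Otherwise choose $e_w$ so that $r(e_w)$ has index at least $n$. If $r(e_w)=v_m$, then either $r(s^{-1}(w))\subseteq\{v_1,\dots,v_m\}$ or $n\leq m$. By (G3), this leaves finitely many $w$ for each $m$.

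iii)$\Rightarrow$i). For $w=v_n\in s(E^1)$, give the edges in $s^{-1}(w)\setminus\{e_w\}$ positive weights with sum at most $2^{-n}$, and give $e_w$ the remaining mass. For fixed $v$, we then have $\lambda(v,v_n)\leq2^{-n}$ for all but finitely many $n$.
\end{proof}

\subsection{Other coefficient algebras}
We say that $C^*(E)$ has an \emph{Exel model} on $A$ if there are an Exel system $(A,\alpha,\LL)$ and an isomorphism $A\rtimes_{\alpha,\LL}\N\cong C^*(E)$ that intertwines the gauge actions. Some such requirement is needed, since $A\rtimes_{0,0}\N=A$ for every $C^*$-algebra $A$.

\begin{thm}\label{thm:models}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[i)] $E$ satisfies \emph{(G1)}, which is automatic when $C^*(E)$ is unital;
\item[ii)] $E$ has no sinks and satisfies \emph{(G3)}.
\end{itemize}
Then $C^*(E)$ has an Exel model on an AF algebra $A$ with $\D_E\subseteq A\subseteq\FF_E$.
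\end{thm}
\begin{proof}
In each case we construct $A$, an endomorphism $\alpha$ of $A$, and a multiplier $u$ of $C^*(E)$ of degree one for the gauge action, such that
\begin{equation}\label{eq:model}
u^*Au\subseteq A,\qquad ua=\alpha(a)u,\qquad \alpha(A)\subseteq\overline{AuAu^*A},\qquad s_e\in Au
\end{equation}
for all $a\in A$ and $e\in E^1$. Then $\LL(a):=u^*au$ is a transfer operator for $\alpha$, the set $A\cup Au$ generates $C^*(E)$, and Corollary \ref{cor:giut} gives the assertion.

i). Call two edges \emph{parallel} if they have the same source and the same range. Write $\mu\sim\nu$ if $\mu=\nu\in E^0$, or if $|\mu|=|\nu|\geq1$ and $\mu_i$ is parallel to $\nu_i$ for all $i$. The elements $s_\mu s_\nu^*$ with $\mu\sim\nu$ span a $*$-algebra, which is an increasing union of finite-dimensional ones. Let $A$ be its closure. Then $\D_E\subseteq A\subseteq\FF_E$, and each $p_v$ is central in $A$.

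Let $F\subseteq E^1$ contain exactly one edge from each class of parallel edges. Choose numbers $t_f>0$ with $\sum_{f\in F}t_f<\infty$, and put
$$
u:=\sum_{f\in F}t_fs_f\in C^*(E),\qquad \alpha(a):=\sum_{f\in F}s_fas_f^*,\quad a\in A .
$$
Since $p_{s(f)}$ is central in $A$, each map $a\mapsto s_fas_f^*$ is an endomorphism of $A$. These maps have mutually orthogonal ranges. By (G1), the sets $F\cap s^{-1}(w)$ are finite, so the sum defining $\alpha(s_\mu s_\nu^*)$ is finite. Hence the series for $\alpha(a)$ converges in norm for all $a\in A$, and $\alpha$ is an endomorphism.

We check \eqref{eq:model}. If $\mu\sim\nu$ and $f,g\in F$, then $s_f^*s_\mu s_\nu^*s_g$ is either zero or of the form $s_{\mu'}s_{\nu'}^*$ with $\mu'\sim\nu'$. So $u^*Au\subseteq A$. Next, $\alpha(a)s_f=s_fap_{s(f)}=s_fa$ for $f\in F$, so $\alpha(a)u=ua$. If $e$ is parallel to $f\in F$, then $s_e=t_f^{-1}(s_es_f^*)u\in Au$. In particular $s_fas_f^*\in AuAu^*A$, which gives the remaining inclusion.

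ii). Choose edges $e_w$, $w\in E^0$, as in Proposition \ref{prop:normalized}iii). The finite partial sums of $u:=\sum_{w\in E^0}s_{e_w}$ are partial isometries. For each $v$, only finitely many of the products $p_vs_{e_w}$ and $s_{e_w}p_v$ are non-zero. So the series converges strictly, and $u$ is an isometry of degree one. Put $A:=\FF_E$ and $\alpha(a):=uau^*$. The first three conditions in \eqref{eq:model} are immediate, and $s_e=(s_es_{e_w}^*)u$ for $w=s(e)$.
\end{proof}

\begin{rem}
The use of an isometry of degree one in ii) goes back to Cuntz and R\o rdam. For graphs without infinite emitters see \cite{hr} and \cite{kwa-interact}.

Condition (G1) is necessary for a model of the kind built in i). Indeed, suppose that $A\subseteq C^*(E)$ contains the $p_v$ in its centre, $ua=\alpha(a)u$ for $a\in A$, and $s_e\in\overline{Au}$ for all $e$. For $e\in vE^1w$ we get $s_e=p_vs_ep_w\in\overline{Ap_v\alpha(p_w)u}$, so the projection $p_v\alpha(p_w)$ is non-zero. For fixed $w$, this can happen for only finitely many $v$.
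\end{rem}

\subsection{A graph algebra with no Exel model}
In the last theorem nothing is assumed about the coefficient algebra, not even that it embeds.

\begin{thm}\label{thm:nomodel}
Let $E$ have vertices $v,w_1,w_2,\dots$, one edge $g_n$ from $w_n$ to $v$, and infinitely many edges from $v$ to $w_n$, for each $n\geq1$. Then $C^*(E)$ is simple and purely infinite, and it has no Exel model on any $C^*$-algebra.
\end{thm}
\begin{proof}
The graph is strongly connected and every cycle has an entrance, so $B:=C^*(E)$ is simple and purely infinite, see \cite{dt}. All vertices are singular.

Suppose that $(A,\alpha,\LL)$ is an Exel model. Let $j:A\to B$ and $u\in M(B)$ correspond to $j_A$ and $s$. Then $C:=j(A)$ is a subalgebra of $\FF_E$ that is non-degenerate in $B$, and $u$ has degree one. Put $h:=u^*u$. By \eqref{eq:commute} and its adjoint,
$$
hj(a)=u^*j(\alpha(a))u=j(a)h,\qquad a\in A .
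$$
So $h$ commutes with $C$. We let $B$ and $M(B)$ act on the spaces $H^x$, $x\in E^0$. An element of degree $d$ maps $H^x_k$ into $H^x_{k+d}$, where $H^x_k=\{0\}$ for $k<0$.

\emph{Step 1: $Cu\delta_x$ is dense in $H^x_1$ for every $x\in E^0$.} The space $Y:=\overline{Cu}$ satisfies $CY\subseteq Y$, $YC\subseteq Y$ and $Y^*Y\subseteq C$. So $B$ is the closed span of the sets $Y^m(Y^*)^n$, $m,n\geq0$, where $Y^0:=C$. The vector $\delta_x$ is cyclic for $B$, while $Y^*\delta_x=\{0\}$ and $C\delta_x=\C\delta_x$. Comparing degrees gives $H_1^x=\overline{Y\delta_x}$.

\emph{Step 2: small spectral values of $h$.} For a multiplier $b$ of degree zero, define $\chi_n(b)\in\C$ by $b\delta_{w_n}=\chi_n(b)\delta_{w_n}$. Put
$$
t_n:=\chi_n(h)=\|u\delta_{w_n}\|^2 .
$$
Since $H_1^{w_n}=\C\delta_{g_n}$, Step 1 gives $t_n>0$. Also $u\delta_{w_n}=(p_vu)p_{w_n}\delta_{w_n}$, and $p_vu\in B$. As $\|bp_{w_n}\|\to0$ for every $b\in B$, we get $t_n\to0$. For the same reason, $\chi_n(b)\to0$ for $b\in\FF_E$.

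From now on we work on $H:=H^v_1$. The restrictions $P_n$ of $p_{w_n}$ to $H$ are projections of infinite rank that sum to $1$. We claim that
\begin{equation}\label{eq:compact}
b|_H-\sum_{n}\chi_n(b)P_n\in\K(H),\qquad b\in\FF_E .
\end{equation}
For a vertex projection the difference is zero. For $b=s_\mu s_\nu^*$ with $|\mu|=|\nu|\geq1$, the operator $b|_H$ has rank at most one and all $\chi_n(b)$ vanish. So \eqref{eq:compact} follows by linearity and continuity. Taking $b=p_{w_n}h$, we see that
\begin{equation}\label{eq:compact-h}
P_n(h|_H-t_n)\in\K(H),\qquad n\geq1 .
\end{equation}
As $P_n$ has infinite rank, $t_n$ lies in the spectrum of $h|_H$.

\emph{Step 3: an orthonormal sequence.} Put $\xi:=u\delta_v$. Choose $a\in A$ with $j(a)\delta_v=\delta_v$, and put $c:=j(\alpha(a))\in C$. Then $c\xi=uj(a)\delta_v=\xi$.

By Step 2 there are real continuous functions $f_i$, $i\geq1$, with pairwise disjoint supports, such that $f_i$ is supported in $(0,1/i)$ and $f_i(h)|_H\neq0$. Each $f_i(h)$ commutes with $C$, and $\xi$ is cyclic for $C$ in $H$ by Step 1. Hence $f_i(h)\xi\neq0$. The vectors $\xi_i:=f_i(h)\xi/\|f_i(h)\xi\|$ are orthonormal, and
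$$
c\,\xi_i=\xi_i,\qquad \|h\xi_i\|\leq1/i .
$$

\emph{Step 4: a contradiction.} Every compact operator sends $(\xi_i)$ to a sequence that tends to zero in norm. So \eqref{eq:compact-h} gives $t_nP_n\xi_i\to0$. As $t_n>0$, we have $P_n\xi_i\to0$ for each fixed $n$. Choose $m$ with $|\chi_n(c)|\leq1/2$ for all $n>m$. By \eqref{eq:compact},
$$
1=\lim_{i\to\infty}\|c\,\xi_i\|=\lim_{i\to\infty}\Big\|\sum_{n>m}\chi_n(c)P_n\xi_i\Big\|\leq\frac12 ,
$$
which is absurd.
\end{proof}

\begin{rem}
The graph above has no sinks, violates (G3), and violates (G1) at the single vertex $v$. So neither (G1) nor (G3) can simply be dropped from Theorem \ref{thm:models}. We do not know a condition on $E$ that is both necessary and sufficient for an Exel model on some unspecified coefficient algebra.
\end{rem}

\end{document}
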